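\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sh}{\shortparallel}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ns}{\mathrm{ns}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}


\begin{document}

\title[Diffusive limit by comparison]{A Comparison Proof of the Diffusive and
Vanishing-Scattering Limits for Radiative Heat Transfer with Boundary Layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
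We give a short proof of a theorem of Jiang, Ju and Ouyang on the diffusive
limit of steady radiative heat transfer in a periodic slab. Let $\eps\in(0,1]$
be the mean free path and $\kappa\in[0,1)$ the scattering coefficient. We show
that the solution lies within $C\eps/(1-\kappa)$, in $L^\infty$, of the sum of
the leading interior and boundary-layer profiles. The solution is trapped
between two barriers built from the leading profiles of a slightly forced
problem. The comparison principle and the estimates for the Milne problem come
from one moment inequality. No higher-order boundary layer is constructed, the
spectral assumption of earlier work is removed, and four tangential derivatives
of the data suffice. The $O(\eps+\kappa)$ approximation by the non-scattering
profiles follows in a few lines, also without a spectral assumption.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

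\section{Introduction}

\subsection{Problem statement}
Let $\Omega=\T^2\times(0,1)$, with points $x=(x_\sh,x_3)$. This paper concerns
the stationary system
\begin{equation}\label{sys}
\begin{cases}
\eps\beta\cdot\nabla I^\eps+I^\eps-\kappa\bar I^\eps=(1-\kappa)(T^\eps)^4,\\
-\eps^2\Delta T^\eps=4\pi(1-\kappa)\bigl(\bar I^\eps-(T^\eps)^4\bigr)
\end{cases}
\end{equation}
for a temperature $T^\eps(x)$ and a radiation intensity $I^\eps(x,\beta)$,
$\beta\in\mathbb S^2$. Here $0<\eps\le1$, $0\le\kappa<1$, and a bar denotes the
mean over $\mathbb S^2$. The boundary conditions are
\begin{equation}\label{bc}
I^\eps=I_b\ \text{ on }\gamma_-,\qquad T^\eps=T_b\ \text{ on }\partial\Omega,
\end{equation}
where $\gamma_-=\{x_3=0,\ \beta_3>0\}\cup\{x_3=1,\ \beta_3<0\}$ is the incoming
set. Our standing hypotheses are
\begin{gather}
0<a_1\le T_b\le a_2,\qquad 0\le I_b\le a_2^4,\qquad
I_b=T_b^4\ \text{ on }\{x_3=1,\ \beta_3<0\},\label{H1}\\
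\sum_{|w|\le4}\Bigl(\|D^w_{x_\sh}I_b\|_{L^\infty(\gamma_-)}
+\|D^w_{x_\sh}T_b\|_{L^\infty(\partial\Omega)}\Bigr)\le C_{\rm data}.\label{H2}
\end{gather}
The mismatch $I_b-T_b^4$ at $x_3=0$ need not be small. It produces a boundary
layer there as $\eps\to0$.

\subsection{Related works}
For linear transport, the diffusion limit with boundary layers goes back to
Bensoussan, Lions and Papanicolaou \cite{BLP} and to Bardos, Santos and Sentis
\cite{BSS}. For radiative transfer without conduction, Bardos, Golse and
Perthame \cite{BGP} justified the Rosseland approximation by accretivity, and
Golse \cite{Golse} used monotonicity to treat a nonlinear Milne problem with
large data. Dematt\`e and Vel\'azquez \cite{DV} proved the stationary limit in
convex domains by supersolutions and the maximum principle.

With conduction, Kelley \cite{Kelley} proved existence and uniqueness on a
bounded interval, and Amosov \cite{Amosov} proved a comparison theorem in
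bounded domains. Klar and Schmeiser \cite{KS} studied the diffusion limit and
solved the nonlinear Milne problem. For $\kappa=0$, Ghattassi, Huo and Masmoudi
proved exponential decay of the Milne profile \cite{GHM1} and an $O(\eps)$
approximation in the slab \cite{GHM2}. Their linear stability theory and their
error estimate require a \emph{spectral assumption}. This is a weighted Hardy
inequality involving the Milne temperature, which they verify when $I_b-T_b^4$
is small.

The closest work is that of Jiang, Ju and Ouyang \cite{JJO}, who treat all
$\kappa<1$ and track the dependence on $1-\kappa$. Under the spectral
assumption, and with $23$ tangential derivatives of the data, they construct the
interior expansion and two boundary-layer expansions to order six. They conclude
by an $L^2$--$L^\infty$ estimate and a fixed point argument.

We reprove their two main theorems without using any result of the papers above.
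Several ideas are borrowed, however. The quantity $q$ of Lemma~\ref{lemq} is the
classical $K$-integral \cite{Chandra}, with a term added for conduction. It is
combined with positivity in \cite[Lemmas 2.4 and 2.5]{JJO} to get a lower bound
for the Milne temperature and Lipschitz dependence on the data. We repeat the
argument for the lower bound, and Proposition~\ref{lin}(i) may be viewed as a
version of the Lipschitz estimate with sources. The subtraction of far-field
values in the tangential induction, and the outline of Section~\ref{vsl}, also
follow \cite{JJO}. Monotone iteration is standard \cite{Sattinger} and was
applied to this system in \cite{GHM1}. Perturbing an asymptotic expansion to
produce barriers is a known device for singularly perturbed reaction--diffusion
equations; see \cite{Nefedov}.

\subsection{Hilbert expansion}
Only the leading terms are needed.

\subsubsection{Boundary layer}
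Fix $x_\sh$ and put $\eta=x_3/\eps$. The profile near $x_3=0$ solves the
nonlinear Milne problem
\begin{equation}\label{milne}
\begin{cases}
\beta_3\partial_\eta\bI+\bI-\kappa\bar\bI=(1-\kappa)\bT^4,\qquad
-\partial_\eta^2\bT=4\pi(1-\kappa)(\bar\bI-\bT^4),\qquad\eta>0,\\
\bI|_{\eta=0}=I_b(x_\sh,0,\beta)\ \text{ for }\beta_3>0,\qquad
\bT|_{\eta=0}=T_b(x_\sh,0).
\end{cases}
\end{equation}
Throughout, $C$ depends only on $a_1$, $a_2$ and $C_{\rm data}$.

\begin{theorem}[The Milne profile]\label{thmM}
Problem \eqref{milne} has exactly one bounded solution with $\bT\ge0$. It
satisfies
\[
0\le\bI\le a_2^4,\qquad a_*:=\frac{a_1}{1+4\pi a_2^3}\le\bT\le a_2 .
\]
The limit $T_{0,\infty}(x_\sh)=\lim_{\eta\to\infty}\bT$ exists, and
$\|T_{0,\infty}\|_{W^{4,\infty}(\T^2)}\le C$. The layers
$\cI_0=\bI-T_{0,\infty}^4$ and $\cT_0=\bT-T_{0,\infty}$ satisfy
\begin{equation}\label{decay0}
|\cI_0|+|\cT_0|\le Ce^{-\sqrt{1-\kappa}\,\eta/2}.
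\end{equation}
\end{theorem}

In the slab, layers are always evaluated at $\eta=x_3/\eps$. To compare with
\cite{JJO}, take a smooth cutoff $0\le\chi\le1$ equal to $1$ on $[0,\rho/4]$ and
to $0$ on $[3\rho/8,\infty)$, and set
\[
\mathscr I_0=\chi(x_3)\cI_0,\qquad \mathscr T_0=\chi(x_3)\cT_0 .
\]

\subsubsection{Interior profile}
The leading interior pair is $(T_0^4,T_0)$, where $T_0$ is the positive solution
of
\begin{equation}\label{interior}
\Delta\Bigl(T_0+\frac{4\pi}{3}T_0^4\Bigr)=0,\qquad
T_0|_{x_3=0}=T_{0,\infty},\qquad T_0|_{x_3=1}=T_b .
\end{equation}

\subsection{Main results}
All norms below are taken in $L^\infty(\Omega\times\mathbb S^2)$ or
$L^\infty(\Omega)$.

\begin{theorem}[Diffusive limit]\label{thm1}
Assume \eqref{H1}--\eqref{H2}.

\textup{(i)} For all $0<\eps\le1$ and $0\le\kappa<1$, problem
\eqref{sys}--\eqref{bc} has exactly one bounded solution with $T^\eps\ge0$, and
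\begin{equation}\label{main}
\|I^\eps-T_0^4-\cI_0\|_\infty+\|T^\eps-T_0-\cT_0\|_\infty
\le\frac{C\eps}{1-\kappa}.
\end{equation}

\textup{(ii)} Fix $0<\rho_*<1$ and exponents $K\ge1$,
$\widehat K\ge\max\{K,10\}$. There are $C_*,\eps_*>0$, independent of $\eps$ and
$\kappa$, such that for
\[
\rho=\rho_*(1-\kappa)^5,\qquad 0<\eps\le\eps_*(1-\kappa)^{\widehat K},
\]
this solution satisfies
\begin{equation}\label{maincut}
\|I^\eps-T_0^4-\mathscr I_0\|_\infty+\|T^\eps-T_0-\mathscr T_0\|_\infty
\le\frac{C_*\eps}{(1-\kappa)^K},
\end{equation}
and no other bounded solution, of any sign, satisfies \eqref{maincut}.
\end{theorem}

Next, let the subscript $\ns$ mark the profiles defined by \eqref{milne} and
\eqref{interior} with $\kappa=0$. They are truncated with the same $\chi$.

\begin{theorem}[Vanishing scattering]\label{thm2}
Assume \eqref{H1}--\eqref{H2} and let $\rho=\rho_*(1-\kappa)^5$ with
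$0<\rho_*<1$. There is $C_*$, independent of $\eps\in(0,1]$ and
$\kappa\in[0,1)$, such that
\[
\|I^\eps-T_{0,\ns}^4-\mathscr I_{0,\ns}\|_\infty
+\|T^\eps-T_{0,\ns}-\mathscr T_{0,\ns}\|_\infty\le C_*(\eps+\kappa).
\]
\end{theorem}

\begin{remark}
The hypotheses of \cite{JJO} imply \eqref{H1}--\eqref{H2}, and by
Theorem~\ref{thmM} the leading profiles there are the same as ours. Thus
\cite[Theorem 1.4]{JJO} follows from Theorem~\ref{thm1}(ii) with the exponents
$K=40979$, $\widehat K=123017$ of that paper, whereas we may take $K=1$,
$\widehat K=10$. Theorem~\ref{thm2} contains \cite[Theorem 1.6]{JJO}. The
higher-order profiles of \cite{JJO} enter neither conclusion, and we prove
nothing about them. We do not claim that the power of $1-\kappa$ in \eqref{main}
is optimal.
\end{remark}

\subsection{Key points}

$\bullet$ {\it A moment inequality replaces the spectral assumption.}

The difference $(\phi,g)$ of two solutions satisfies a linear system with a
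variable coefficient $c\ge0$. The energy method multiplies the temperature
equation by $cg$. This produces $\partial_\eta c$, which the spectral assumption
is designed to control. We pass to positive parts instead and use the
multipliers $y+\beta_3y'$ and $y$, where $y=y(\eta)$. The terms containing $c$
then cancel (Lemma~\ref{mom}). A concave $y$ gives the comparison principle in
the slab. On the half-line, an affine $y$ gives an $L^\infty$ bound and an
exponentially growing $y$ gives decay. The constants do not depend on $\kappa$.

$\bullet$ {\it A small forcing replaces the higher-order layers.}

With two explicit interior correctors, the leading approximation leaves a
residual of size $\eps$ in the layer and $\eps^3/(1-\kappa)$ in the interior.
We build the same approximation for a problem in which the equations and the
boundary data are pushed in one direction by a parameter $\delta$. When
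$|\delta|$ is a large multiple of $\eps/(1-\kappa)$, the push exceeds the
residual. This gives a supersolution and a subsolution at distance $O(|\delta|)$
from the leading approximation.

\subsection{Notations}
We abbreviate
\[
\sigma=1-\kappa,\qquad s=\sqrt\sigma,\qquad\lambda=s/4,\qquad
\nu=\frac1{4\pi},\qquad\mu=\beta_3,\qquad t_+=\max\{t,0\}.
\]
A prime on a function of $\eta$ means $\partial_\eta$, and $O(X)$ denotes a
quantity bounded by $CX$ in absolute value. Inequalities between pairs are
componentwise. A scalar compared with a pair is compared with both components.

A pair $(\phi,g)$ is \emph{admissible} in the slab if $\phi$,
$\beta\cdot\nabla\phi$ and $\Delta g$ are bounded and $g\in C(\overline\Omega)$.
It is admissible on the half-line if $\phi$, $\mu\phi'$, $g$ and $g''$ are
bounded; then $g'$ is bounded too. In both cases $\phi$ is Lipschitz along
almost every characteristic, so it has incoming boundary values. Bounded weak
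solutions of \eqref{sys}--\eqref{bc} and of \eqref{milne} are admissible, by the
equations and elliptic regularity.

Besides the maximum principle and regularity theory for the Laplacian \cite{GT},
we use only the chain rule and Kato's inequality \cite{Kato}. For admissible
pairs these read
\begin{equation}\label{kato}
\beta\cdot\nabla\phi_+=\mathbf 1_{\{\phi>0\}}\,\beta\cdot\nabla\phi,\qquad
\Delta g_+\ge\mathbf 1_{\{g>0\}}\,\Delta g
\end{equation}
in the sense of distributions, and likewise on the half-line.

\subsection{Organization of the paper}
Section~\ref{linsec} proves the moment inequality and its linear consequences.
Section~\ref{nlm} applies them to the Milne problem and proves
Theorem~\ref{thmM}. The barriers are built in Section~\ref{bar}.
Theorems~\ref{thm1} and~\ref{thm2} are deduced in Sections~\ref{res}
and~\ref{vsl}.

\section{Linear problem}\label{linsec}

For a bounded measurable $c\ge0$ independent of $\beta$, define
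\begin{align*}
\cL^\eps_c(\phi,g)&=\bigl(\eps\beta\cdot\nabla\phi+\phi-\kappa\bar\phi-\sigma cg,\
-\nu\eps^2\Delta g+\sigma(cg-\bar\phi)\bigr)&&\text{in the slab},\\
\cL_c(\phi,g)&=\bigl(\mu\phi'+\phi-\kappa\bar\phi-\sigma cg,\
-\nu g''+\sigma(cg-\bar\phi)\bigr)&&\text{on the half-line}.
\end{align*}

\subsection{A moment inequality}

\begin{lemma}\label{mom}
Let $p(\eta,\beta)\ge0$ and $h(\eta)\ge0$ be bounded for $0<\eta<L\le\infty$,
with $\mu p'$ bounded and $h$ continuous up to the finite endpoints. Set
\[
Q=\nu h+\overline{\mu^2p},\qquad J=\overline{\mu p}-\nu h'.
\]
Suppose that, for some $\vartheta\in\{0,1\}$ and bounded functions $m(\eta)$,
$r(\eta)$,
\begin{equation}\label{sub}
\mu p'+p-\kappa\bar p-\sigma m\le r,\qquad
-\nu h''+\sigma(m-\bar p)+\vartheta\sigma Q\le r
\end{equation}
in distributions. If $y(\eta)$ is smooth and $|y'|\le y$ on a subinterval, then
on that subinterval
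\begin{equation}\label{key}
(yJ+y'Q)'\le(y''-\vartheta\sigma y)Q+2ry .
\end{equation}
If moreover $|y'|\le y$ near $0$, $h(0)=0$, and $p(0,\beta)\le N$ for $\mu>0$,
then
\begin{equation}\label{trace}
(yJ+y'Q)(0+)\le Ny(0).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{sub}, $h''$ is bounded below. So $Q$ is locally Lipschitz and $J$ has
locally bounded variation. Multiply the first inequality in \eqref{sub} by
$y+\mu y'\ge0$ and take the angular mean:
\[
y\,(\overline{\mu p})'+y'\,(\overline{\mu^2p})'+y'\,\overline{\mu p}
+\sigma y(\bar p-m)\le ry.
\]
Adding $y$ times the second inequality cancels $m$ and $\bar p$, and leaves
\[
yJ'+y'Q'+y'J+\vartheta\sigma yQ\le2ry.
\]
This is \eqref{key}. For \eqref{trace}, write
\[
yJ+y'Q=\overline{\mu(y+\mu y')p}+\nu(y'h-yh').
\]
At $\eta=0$ the directions $\mu<0$ contribute a nonpositive amount, and those
with $\mu>0$ contribute at most $Ny(0)$. Finally $h'(0+)\ge0$, because
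$h\ge0=h(0)$.
\end{proof}

\subsection{Comparison in the slab}

\begin{lemma}\label{comp}
Let $(\phi,g)$ be admissible in the slab, with $\cL_c^\eps(\phi,g)\le0$,
$\phi\le0$ on $\gamma_-$ and $g\le0$ on $\partial\Omega$. Then $(\phi,g)\le0$.
\end{lemma}

\begin{proof}
Multiply the two inequalities by $\mathbf 1_{\{\phi>0\}}$ and
$\mathbf 1_{\{g>0\}}$, respectively. By \eqref{kato} and $c\ge0$, we get
$\cL_c^\eps(\phi_+,g_+)\le0$. Let $p,h,m$ be the means over $x_\sh\in\T^2$ of
$\phi_+$, $g_+$, $cg_+$, viewed as functions of $\eta=x_3/\eps\in(0,L)$, where
$L=1/\eps$. The tangential derivatives have mean zero, so \eqref{sub} holds with
$\vartheta=0$ and $r=0$.

Take $y=L+\eta(L-\eta)$, for which $|y'|\le y$ and $y''=-2$. By \eqref{trace},
$yJ+y'Q$ is nonpositive at $0+$. By the reflection
$(\eta,\mu)\mapsto(L-\eta,-\mu)$, it is nonnegative at $L-$. Integrating
\eqref{key} gives $\int_0^LQ\,d\eta\le0$. Hence $p=0$ and $h=0$.
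\end{proof}

\subsection{Estimates on the half-line}
In this subsection $C$ depends only on an upper bound for $c$.

We begin with the transport equation alone. If $0\le\alpha\le s/2$, $N\ge0$, and
$\phi$, $\mu\phi'$ are bounded, then
\begin{equation}\label{transport}
\mu\phi'+\phi-\kappa\bar\phi\le N\sigma e^{-\alpha\eta},\quad
\phi(0)|_{\mu>0}\le N
\qquad\Longrightarrow\qquad\phi\le3Ne^{-\alpha\eta}.
\end{equation}
Indeed, $\psi=2N(1+\alpha\mu)e^{-\alpha\eta}$ lies between $Ne^{-\alpha\eta}$
and $3Ne^{-\alpha\eta}$, and
\[
\mu\psi'+\psi-\kappa\bar\psi=2N(\sigma-\alpha^2\mu^2)e^{-\alpha\eta}
\ge N\sigma e^{-\alpha\eta}.
\]
Integration along characteristics, from $\eta=0$ if $\mu>0$ and from infinity if
$\mu<0$, gives $\sup(\phi-\psi)_+\le\kappa\sup(\phi-\psi)_+$. Thus
$\phi\le\psi$.

\begin{lemma}\label{lemq}
Let $\lambda\le\alpha\le2\lambda$, and let $(\phi,g)$ be admissible with
$|\cL_c(\phi,g)|\le N\sigma e^{-\alpha\eta}$. Then
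$q=\nu g+\overline{\mu^2\phi}$ has a limit $q_\infty$ at infinity, and
$|q-q_\infty|\le CNe^{-\alpha\eta}$.
\end{lemma}

\begin{proof}
Write $\cL_c(\phi,g)=(f_1,f_2)$ and $j=\overline{\mu\phi}-\nu g'$. Taking
moments gives
\[
j'=\bar f_1+f_2,\qquad q'=-j+\overline{\mu f_1}.
\]
So $j$ has a limit, and this limit is zero because $q$ is bounded. Since
$\alpha\ge s/4$, two integrations from infinity give first
$|j|\le8Nse^{-\alpha\eta}$ and then the claim.
\end{proof}

\begin{proposition}\label{lin}
Let $\lambda\le\alpha\le2\lambda$ and $N\ge0$, and let $(\phi,g)$ be admissible
with
\begin{equation}\label{hyp}
\cL_c(\phi,g)\le N\sigma e^{-\alpha\eta},\qquad
\phi(0)|_{\mu>0}\le N,\qquad g(0)\le N.
\end{equation}

\textup{(i)} Then $(\phi,g)\le CN$. In particular, $N=0$ gives a comparison
principle.

\textup{(ii)} If $-(\phi,g)$ also satisfies \eqref{hyp} and $q_\infty=0$, then
$|\phi|+|g|\le CNe^{-\alpha\eta}$.
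\end{proposition}

\begin{proof}
By scaling we may take $N=1$; the case $N=0$ follows by letting $N\downarrow0$.
Put $\vartheta=0$ for (i) and $\vartheta=1$ for (ii). By symmetry in (ii), it
suffices in both cases to prove $(\phi,g)\le Ce^{-\vartheta\alpha\eta}$.

\smallskip\noindent\emph{Step 1. Positive parts.}
Let $\tilde g=g-e^{-s\eta}$. Then $\tilde g(0)\le0$ and
$\cL_c(\phi,\tilde g)\le C\sigma e^{-\alpha\eta}$. In case (ii),
Lemma~\ref{lemq} gives
$\nu\tilde g+\overline{\mu^2\phi}\le Ce^{-\alpha\eta}$. Adding $\vartheta\sigma$
times this to the temperature inequality, we obtain in both cases
\[
-\nu\tilde g''+\sigma(c+\vartheta\nu)\tilde g
\le\sigma\,\overline{(1-\vartheta\mu^2)\phi}+C\sigma e^{-\alpha\eta}.
\]
The kernel $1-\vartheta\mu^2$ is nonnegative. Hence, by \eqref{kato}, the
functions $p=\phi_+$ and $h=\tilde g_+$ satisfy \eqref{sub} with $m=ch$ and
$r=C\sigma e^{-\alpha\eta}$. The corresponding $J$ and $Q$ are bounded, by
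admissibility.

\smallskip\noindent\emph{Step 2. A lower bound for $J$.}
Integrate \eqref{key} over $(\eta,R)$ with $y(t)=R+1-t$. Since $Q\ge0$, for
almost all $\eta<R$,
\[
(R+1-\eta)J(\eta)-Q(\eta)\ge J(R)-Q(R)-2(R+1)\int_\eta^\infty r\,dt.
\]
Dividing by $R$ and letting $R\to\infty$ gives $J\ge-Cse^{-\alpha\eta}$.

\smallskip\noindent\emph{Step 3. An upper bound for $Q$.}
Now let $y$ solve $y''=\vartheta\sigma y$ with $y(0)=y'(0)=1$. By \eqref{key},
\eqref{trace} and Step~2,
\begin{equation}\label{Qb}
y'(\eta)Q(\eta)\le1+C\sigma\int_0^\eta y(t)e^{-\alpha t}\,dt
+Cs\,y(\eta)e^{-\alpha\eta},
\end{equation}
provided $|y'|\le y$. If $\vartheta=0$, then $y=1+\eta$, and the right side is
at most $C$ because $\alpha\ge s/4$. If $\vartheta=1$, then
$y=\cosh s\eta+s^{-1}\sinh s\eta$. Since $s\le1$,
\[
\tfrac12e^{s\eta}\le y'\le y\le s^{-1}e^{s\eta}.
\]
As $s-\alpha\ge s/2$, the right side of \eqref{Qb} is then at most
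$Ce^{(s-\alpha)\eta}$.

In both cases $Q\le Ce^{-\vartheta\alpha\eta}$, and therefore
$g\le Ce^{-\vartheta\alpha\eta}$. It follows that
$\mu\phi'+\phi-\kappa\bar\phi\le C\sigma e^{-\vartheta\alpha\eta}$, and
\eqref{transport} gives the bound for $\phi$.
\end{proof}

\section{Nonlinear Milne problem}\label{nlm}

It is convenient to extend the fourth power with bounded slope. Set
\[
F(t)=4\int_0^t\min\{\tau_+,2a_2\}^3\,d\tau,\qquad H(t)=\nu t+\tfrac13F(t).
\]
Then $F(t)=t^4$ on $[0,2a_2]$, $0\le F'\le\Lambda:=32a_2^3$, and $F'$ is
Lipschitz. The map $H$ is an increasing bi-Lipschitz bijection of $\R$. Define
\begin{align*}
\cN^\eps(I,T)&=\bigl(\eps\beta\cdot\nabla I+I-\kappa\bar I-\sigma F(T),\
-\nu\eps^2\Delta T+\sigma(F(T)-\bar I)\bigr),\\
\cN(I,T)&=\bigl(\mu I'+I-\kappa\bar I-\sigma F(T),\
-\nu T''+\sigma(F(T)-\bar I)\bigr).
\end{align*}
For $0\le T\le2a_2$, the equations in \eqref{sys} and \eqref{milne} read
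$\cN^\eps=0$ and $\cN=0$. We will repeatedly use the identity
\begin{equation}\label{secant}
\cN(I,T)-\cN(\tilde I,\tilde T)=\cL_c(I-\tilde I,T-\tilde T),\qquad
c=\frac{F(T)-F(\tilde T)}{T-\tilde T}\in[0,\Lambda],
\end{equation}
with $c=0$ where $T=\tilde T$, and its analogue in the slab. A
\emph{subsolution} (\emph{supersolution}) is an admissible pair satisfying the
equations and the boundary conditions with $\le$ ($\ge$) in place of equality.

\subsection{Existence and uniqueness}

\begin{lemma}\label{iter}
Consider either $\cN^\eps=0$ with the data \eqref{bc}, or $\cN=(f_1,f_2)$ on the
half-line with bounded sources and boundary data. Every subsolution is the first
term of a nondecreasing sequence of subsolutions which, if uniformly bounded,
converges to an admissible solution. The same holds for supersolutions, with a
nonincreasing sequence.
\end{lemma}

\begin{proof}
We treat subsolutions on the half-line; the other cases are identical. Given
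$(I,T)$, let $(\tilde I,\tilde T)$ be the bounded solution, with the prescribed
boundary data, of the two scalar problems
\[
\mu\tilde I'+\tilde I=\kappa\bar I+\sigma F(T)+f_1,\qquad
-\nu\tilde T''+\sigma\Lambda\tilde T=\sigma\bigl(\Lambda T-F(T)+\bar I\bigr)+f_2 .
\]
If $(I,T)$ is a subsolution, the scalar maximum principles give
$(I,T)\le(\tilde I,\tilde T)$. The right sides are nondecreasing in $(I,T)$, so
$(\tilde I,\tilde T)$ is again a subsolution. Now iterate. If the iterates are
bounded, they converge pointwise. By dominated convergence in the integral
representations of the two scalar problems, the limit is a fixed point.
\end{proof}

\begin{lemma}\label{exist}
Each of the problems \eqref{sys}--\eqref{bc} and \eqref{milne} has exactly one
bounded solution with nonnegative temperature. This solution lies between
$(0,0)$ and $(a_2^4,a_2)$.
\end{lemma}

\begin{proof}
Start Lemma~\ref{iter} from the subsolution $(0,0)$. By \eqref{secant} and
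comparison (Lemma~\ref{comp} or Proposition~\ref{lin}(i)), every iterate lies
below the supersolution $(a_2^4,a_2)$. This gives existence and the bounds. The
difference of two bounded solutions with nonnegative temperatures $T,\tilde T$
solves the homogeneous linear problem with the bounded coefficient
$c=(T+\tilde T)(T^2+\tilde T^2)\ge0$. It vanishes by comparison.
\end{proof}

No smallness of the data is involved here. Uniqueness for the Milne problem with
general data was left open in \cite{GHM1}.

\subsection{The forced problem}
For small $\delta\in\R$ consider
\begin{equation}\label{forced}
\begin{gathered}
\cN(\bI_\delta,\bT_\delta)=\sigma\delta e^{-\lambda\eta}(1,1),\\
\bI_\delta(0)|_{\mu>0}=I_b(x_\sh,0,\beta)+\delta,\qquad
\bT_\delta(0)=T_b(x_\sh,0).
\end{gathered}
\end{equation}

\begin{proposition}\label{family}
There is $\delta_0\in(0,1)$, depending only on $a_1$ and $a_2$, such that for
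$|\delta|\le\delta_0$ problem \eqref{forced} has a unique admissible solution,
and $a_*/2\le\bT_\delta\le2a_2$. The limit
$T_{\delta,\infty}=\lim_{\eta\to\infty}\bT_\delta$ exists. With
$\cI_\delta=\bI_\delta-T_{\delta,\infty}^4$ and
$\cT_\delta=\bT_\delta-T_{\delta,\infty}$,
\begin{gather}
|D^w_{x_\sh}T_{\delta,\infty}|
+e^{\lambda\eta}\bigl(|D^w_{x_\sh}\cI_\delta|+|D^w_{x_\sh}\cT_\delta|\bigr)\le C,
\qquad|w|\le4,\label{tang}\\
|T_{\delta,\infty}-T_{0,\infty}|
+e^{\lambda\eta}\bigl(|\cI_\delta-\cI_0|+|\cT_\delta-\cT_0|\bigr)\le C|\delta|.
\label{lip}
\end{gather}
Moreover, $\bT_0\ge a_*$ and $|\cI_0|+|\cT_0|\le Ce^{-2\lambda\eta}$.
\end{proposition}

\begin{proof}
\emph{Step 1. Existence and bounds.}
Uniqueness follows from \eqref{secant} and Proposition~\ref{lin}(i). For
$\delta=0$, the solution is given by Lemma~\ref{exist}. By \eqref{secant} with
$(\tilde I,\tilde T)=(0,0)$, Lemma~\ref{lemq} applies to it with $N=0$. So
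$\nu\bT_0+\overline{\mu^2\bI_0}$ is constant, and its value at $\eta=0$ is at
least $\nu a_1$. Since $\bI_0\ge0$ and $0\le\bT_0\le a_2$,
\[
-\nu\bT_0''+\sigma(\nu+a_2^3)\bT_0\ge\sigma(\nu\bT_0+\bar\bI_0)\ge\sigma\nu a_1 .
\]
The maximum principle gives $\bT_0\ge\nu a_1/(\nu+a_2^3)=a_*$.

The pair $(\bI_0,\bT_0)$ is a subsolution of \eqref{forced} if $\delta>0$ and a
supersolution if $\delta<0$. Start Lemma~\ref{iter} from it. By \eqref{secant},
the difference between any iterate and $(\bI_0,\bT_0)$, multiplied by
$\operatorname{sgn}\delta$, satisfies \eqref{hyp} with $N=|\delta|$ and
$\alpha=\lambda$. This signed difference is nonnegative, and
Proposition~\ref{lin}(i) bounds it by $C|\delta|$. Hence \eqref{forced} has a
solution within $C|\delta|$ of $(\bI_0,\bT_0)$. Choose $\delta_0$ so small that
$a_*/2\le\bT_\delta\le2a_2$.

\smallskip\noindent\emph{Step 2. Decay.}
We now drop the index $\delta$. By Lemma~\ref{lemq},
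$q=\nu\bT+\overline{\mu^2\bI}$ has a limit $q_\infty=O(1)$. Put
\[
a=H^{-1}(q_\infty),\qquad U=\bI-F(a),\qquad V=\bT-a .
\]
Since $\cN(F(a),a)=0$, \eqref{secant} gives
$\cL_c(U,V)=\sigma\delta e^{-\lambda\eta}(1,1)$. The boundary values of $(U,V)$
are $O(1)$, and $\nu V+\overline{\mu^2U}=q-H(a)\to0$.
Proposition~\ref{lin}(ii) yields $|U|+|V|\le Ce^{-\alpha\eta}$ with
$\alpha=\lambda$, and with $\alpha=2\lambda$ when $\delta=0$. In particular
$a=T_{\delta,\infty}\in[a_*/2,2a_2]$ and $(U,V)=(\cI_\delta,\cT_\delta)$.

\smallskip\noindent\emph{Step 3. Dependence on the parameters.}
Regard $z=(x_\sh,\delta)$ as a single parameter and write
$d_\zeta f(z)=f(z+\zeta)-f(z)$. Let
\[
D=d_{\zeta_1}\cdots d_{\zeta_k},\qquad P=|\zeta_1|\cdots|\zeta_k|,\qquad
0\le k\le4,
\]
where all points involved have $|\delta|\le\delta_0$. We claim that
\begin{equation}\label{diff}
|Da|+e^{\lambda\eta}(|DU|+|DV|)\le CP.
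\end{equation}
This implies \eqref{tang}, by passing to the weak limit in difference quotients,
and it contains \eqref{lip}. The case $k=0$ is Step~2. Let $k\ge1$ and assume
\eqref{diff} at all lower orders.

Repeated use of the product rule
$d_\zeta(uv)=(d_\zeta u)\,v(\cdot+\zeta)+u\,d_\zeta v$ gives
\[
D(\bT^4)=c\,D\bT+R,\qquad
c=\sum_{i=0}^3\bT(z)^i\,\bT(z+\zeta_1+\dots+\zeta_k)^{3-i}\in[0,\Lambda].
\]
Here $R$ is a sum of $4^k-4$ products of four translated differences of $\bT$.
Each factor has order less than $k$, and each $\zeta_i$ is differenced exactly
once in each product. The same formula with $a$ in place of $\bT$ reads
$D(a^4)=c_\infty Da+R_\infty$. Since $\bT=a+V$, the induction hypothesis gives
\[
|c-c_\infty|\le Ce^{-\lambda\eta},\qquad|R_\infty|\le CP,\qquad
|R-R_\infty|\le CPe^{-\lambda\eta}.
\]
Applying $D$ to \eqref{forced}, we find
\[
\cL_c(D\bI-R_\infty,D\bT)
=\sigma(R-R_\infty)(1,-1)+\sigma(D\delta)e^{-\lambda\eta}(1,1)
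=O(P\sigma e^{-\lambda\eta}).
\]
The boundary values of this pair are $O(P)$ by \eqref{H2}.
Proposition~\ref{lin}(i), used with both signs, gives $|D\bT|\le CP$. Letting
$\eta\to\infty$ gives $|Da|\le CP$. Finally,
\begin{gather*}
(DU,DV)=(D\bI-R_\infty,D\bT)-(c_\infty Da,Da),\\
\cL_c(c_\infty Da,Da)=\sigma(c-c_\infty)Da\,(-1,1)=O(P\sigma e^{-\lambda\eta}).
\end{gather*}
So $\pm(DU,DV)$ satisfies \eqref{hyp} with $N=CP$ and $\alpha=\lambda$. This
pair tends to zero at infinity by Step~2, and Proposition~\ref{lin}(ii)
completes the proof of \eqref{diff}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmM}]
Combine Lemma~\ref{exist} with the case $\delta=0$ of
Proposition~\ref{family}.
\end{proof}

\section{Construction of the barriers}\label{bar}

For $|\delta|\le\delta_0$, define the interior temperature $T_\delta$ by
\[
\Delta H(T_\delta)=-2\delta,\qquad
T_\delta|_{x_3=0}=T_{\delta,\infty},\qquad T_\delta|_{x_3=1}=T_b+\delta .
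\]
In other words, $H(T_\delta)-\delta x_3(1-x_3)$ is harmonic. The maximum
principle and \eqref{lip} give
\begin{equation}\label{Tdelta}
a_*\le T_0\le a_2,\qquad|T_\delta-T_0|\le C|\delta|.
\end{equation}
In particular $T_0$ is the solution of \eqref{interior}. Decrease $\delta_0$ so
that $a_*/2\le T_\delta\le2a_2$. On this range $H$ is a polynomial with
$H'\ge\nu$. By \eqref{H2} and \eqref{tang}, the boundary values of $H(T_\delta)$
are bounded in $W^{4,\infty}(\T^2)\subset C^{3,1/2}(\T^2)$. The Schauder
estimate therefore gives
\begin{equation}\label{C3}
\|T_\delta\|_{C^3(\overline\Omega)}\le C.
\end{equation}
With $u=T_\delta^4$ and $b=(\delta+\frac\kappa3\Delta u)/\sigma$, set
\begin{equation}\label{barrier}
I^a_\delta=u-\eps\beta\cdot\nabla u+\eps^2\bigl((\beta\cdot\nabla)^2u+b\bigr)
+\cI_\delta,\qquad T^a_\delta=T_\delta+\cT_\delta .
\end{equation}
This pair is admissible by \eqref{forced}, \eqref{tang} and \eqref{C3}.
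Moreover,
\begin{equation}\label{corr}
I^a_\delta=T_\delta^4+\cI_\delta+O(\eps/\sigma).
\end{equation}

\begin{proposition}\label{barprop}
There is $A\ge1$, depending only on $a_1$, $a_2$ and $C_{\rm data}$, with the
following property. If $A^3\eps\le\sigma$ and $\delta=\pm A\eps/\sigma$, then
$|\delta|\le\delta_0$, and $(I^a_\delta,T^a_\delta)$ is a supersolution (for
$+$) or a subsolution (for $-$) of $\cN^\eps=0$ with the data \eqref{bc}.
\end{proposition}

\begin{proof}
Take $A^2\ge1/\delta_0$, so that $|\delta|\le A^{-2}\le\delta_0$. The constants
below do not depend on $A$. Write $\theta=T_\delta$, $a=T_{\delta,\infty}$,
$U=\cI_\delta$ and $V=\cT_\delta$.

\smallskip\noindent\emph{Step 1. Interior terms.}
Let $I^{\rm int}=I^a_\delta-U$. Using $\overline{\beta_i}=0$ and
$\overline{\beta_i\beta_j}=\frac13\delta_{ij}$, we compute
\begin{align*}
\eps\beta\cdot\nabla I^{\rm int}+I^{\rm int}
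&=u+\eps^2b+\eps^3\bigl((\beta\cdot\nabla)^3u+\beta\cdot\nabla b\bigr),\\
\overline{I^{\rm int}}&=u+\eps^2\bigl(\tfrac13\Delta u+b\bigr).
\end{align*}
The first component of $\cN^\eps(I^{\rm int},\theta)$ is therefore
\[
\eps^2\bigl(\sigma b-\tfrac\kappa3\Delta u\bigr)+O(\eps^3/\sigma)
=\eps^2\delta+O(\eps^3/\sigma),
\]
and the second is
\[
-\eps^2\bigl(\nu\Delta\theta+\tfrac\sigma3\Delta u+\sigma b\bigr)
=-\eps^2\bigl(\Delta H(\theta)+\delta\bigr)=\eps^2\delta .
\]

\smallskip\noindent\emph{Step 2. Layer terms.}
Since $(F(a)+U,a+V)$ solves \eqref{forced},
\begin{align*}
\cN^\eps(I^a_\delta,T^a_\delta)={}&\cN^\eps(I^{\rm int},\theta)
+\sigma\delta e^{-\lambda\eta}(1,1)\\
&+\bigl(\eps\beta_\sh\cdot\nabla_\sh U,\ -\nu\eps^2\Delta_\sh V\bigr)
+\sigma X(-1,1),
\end{align*}
where
\[
X=F(\theta+V)-F(\theta)-F(a+V)+F(a)
=\int_0^V\bigl(F'(\theta+t)-F'(a+t)\bigr)\,dt .
\]
The tangential terms are $O(\eps e^{-\lambda\eta})$ by \eqref{tang}. To estimate
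$X$, note that $|\theta-a|\le Cx_3=C\eps\eta$ by \eqref{C3}, and
$|V|\le C(e^{-2\lambda\eta}+|\delta|e^{-\lambda\eta})$ by \eqref{decay0} and
\eqref{lip}. As $F'$ is Lipschitz and $\sigma|\delta|=A\eps$,
\[
\sigma|X|\le C\eps\bigl(\sigma\eta e^{-\lambda\eta}+A\eps\eta\bigr)
e^{-\lambda\eta}.
\]
Here $\sigma\eta e^{-\lambda\eta}\le\sigma/\lambda\le4$ and
$A\eps\eta\le1+(A\eps\eta)^3$. Because $A^3\eps\le\sigma$,
\[
\eps(A\eps\eta)^3e^{-\lambda\eta}\le CA^3\eps^4\sigma^{-3/2}\le C\eps^3/\sigma .
\]
Thus $\sigma|X|\le C\omega$, where
$\omega=\eps e^{-\lambda\eta}+\eps^3/\sigma$. Since
$\eps^2\delta+\sigma\delta e^{-\lambda\eta}=\pm A\omega$, we conclude that
\begin{equation}\label{sign}
\pm\,\cN^\eps(I^a_\delta,T^a_\delta)\ge(A-C)\,\omega .
\end{equation}

\smallskip\noindent\emph{Step 3. Boundary values.}
At $x_3=0$, \eqref{forced} and \eqref{corr} give
\[
T^a_\delta=T_b,\qquad I^a_\delta=I_b+\delta+O(\eps/\sigma)\quad(\mu>0).
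\]
At $x_3=1$ we have $|U|+|V|\le Ce^{-\lambda/\eps}\le C\eps/\sigma$. Hence
\[
T^a_\delta=T_b+\delta+O(\eps/\sigma),\qquad
I^a_\delta=(T_b+\delta)^4+O(\eps/\sigma).
\]
On this face $I_b=T_b^4$ and $T_b+\delta=\theta>0$, so
$\pm((T_b+\delta)^4-I_b)\ge a_1^3|\delta|$. Recall that $|\delta|=A\eps/\sigma$.
If $A$ is large, then $\pm(I^a_\delta-I_b)\ge0$ on $\gamma_-$,
$\pm(T^a_\delta-T_b)\ge0$ on $\partial\Omega$, and the right side of
\eqref{sign} is nonnegative.
\end{proof}

\section{Remainder estimate}\label{res}

\begin{proof}[Proof of Theorem~\ref{thm1}]
\emph{Step 1. Proof of \textup{(i)}.}
Lemma~\ref{exist} gives existence, uniqueness, and
$0\le(I^\eps,T^\eps)\le(a_2^4,a_2)$. Fix $A$ as in Proposition~\ref{barprop}.
If $A^3\eps>\sigma$, then \eqref{main} holds because its left side is at most
$C$. Otherwise let $\delta=A\eps/\sigma$. By Proposition~\ref{barprop},
\eqref{secant} and Lemma~\ref{comp},
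\[
(I^a_{-\delta},T^a_{-\delta})\le(I^\eps,T^\eps)\le(I^a_\delta,T^a_\delta).
\]
By \eqref{lip}, \eqref{Tdelta} and \eqref{corr}, both barriers equal
$(T_0^4+\cI_0,\,T_0+\cT_0)+O(\eps/\sigma)$. This proves \eqref{main}.

\smallskip\noindent\emph{Step 2. The cutoff.}
Where $\chi\ne1$ we have $\eta\ge\rho/(4\eps)$. So \eqref{decay0} gives
\begin{equation}\label{cut}
|\cI_0-\mathscr I_0|+|\cT_0-\mathscr T_0|\le Ce^{-s\rho/(8\eps)}
\le\frac{C\eps^2}{\sigma\rho^2}=\frac{C\eps^2}{\rho_*^2\sigma^{11}}.
\end{equation}
For $\eps\le\sigma^{10}$ this is at most $C\rho_*^{-2}\eps/\sigma$. Together
with \eqref{main}, this proves \eqref{maincut} for any $\eps_*\le1$, with
$C_*=C\rho_*^{-2}$.

\smallskip\noindent\emph{Step 3. Uniqueness without a sign condition.}
By \eqref{decay0}, $T_0+\mathscr T_0\ge a_*-Ce^{-s\eta/2}$. By \eqref{C3}, also
\[
T_0+\mathscr T_0=(1-\chi)T_0+\chi\bT+\chi(T_0-T_{0,\infty})\ge a_*-C\eps\eta .
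\]
The smaller of $\eps\eta$ and $e^{-s\eta/2}$ is at most their geometric mean,
which is at most $(2\eps/s)^{1/2}\le(2\eps_*)^{1/2}$. Since $\widehat K\ge K$,
the temperature of any bounded solution satisfying \eqref{maincut} is at least
$a_*-C\eps_*^{1/2}-C_*\eps_*$. This is positive for small $\eps_*$, so the
uniqueness in (i) applies.
\end{proof}

\section{Vanishing-scattering limit}\label{vsl}

\begin{proof}[Proof of Theorem~\ref{thm2}]
The left side of the estimate is at most $C$, so we may assume $\kappa\le3/4$.
Let $\cN_\ns$ be the operator $\cN$ with $\kappa=0$. By \eqref{milne} and
\eqref{decay0},
\[
\cN_\ns(\bI,\bT)=\kappa(\bar\bI-\bT^4)(1,-1)=O(\kappa e^{-\eta/4}).
\]
On the other hand $\cN_\ns(\bI_\ns,\bT_\ns)=0$, with the same boundary data.
Apply \eqref{secant} and Proposition~\ref{lin}(i) with scattering coefficient
zero, $\alpha=1/4$, and both signs. This gives
\[
|\bI-\bI_\ns|+|\bT-\bT_\ns|\le C\kappa .
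\]
Letting $\eta\to\infty$, we get $|T_{0,\infty}-T_{0,\infty,\ns}|\le C\kappa$.
Hence
\[
|\mathscr I_0-\mathscr I_{0,\ns}|+|\mathscr T_0-\mathscr T_{0,\ns}|\le C\kappa .
\]
The function $H(T_0)-H(T_{0,\ns})$ is harmonic and is $O(\kappa)$ on
$\partial\Omega$, so
\[
|T_0-T_{0,\ns}|+|T_0^4-T_{0,\ns}^4|\le C\kappa .
\]
Finally, since $\sigma\ge1/4$, the right sides of \eqref{main} and \eqref{cut}
are at most $C\rho_*^{-2}\eps$. The triangle inequality finishes the proof.
\end{proof}

\end{document}
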